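\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{\overline{tr}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bF}{\bm{F}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\dd}{\mathrm{d}}

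\begin{document}

\title[Matrix $\Phi$-entropies for dependent variables]{Subadditivity of Matrix $\Phi$-Entropies for Dependent Variables, and Exponential Matrix Efron--Stein Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matrix $\Phi$-entropy functionals are subadditive over independent random variables. We prove a principle that carries this property over to dependent variables from purely scalar information. Consider $n$ spins whose marginals are bounded below and whose interdependence matrix has bounded, but not necessarily small, norm. If the Glauber dynamics satisfies a scalar modified logarithmic Sobolev inequality under every boundary condition, then every matrix $\Phi$-entropy is subadditive up to a constant independent of $n$, of $\Phi$ and of the matrix dimension. The converse holds as well. On graphs of bounded degree, both properties are equivalent to the scalar Efron--Stein inequality under every boundary condition. A second theorem treats Ising models without these regularity assumptions, including the high-temperature Sherrington--Kirkpatrick model. We deduce an exponential matrix Efron--Stein inequality, and subgaussian concentration for nonlinear matrix functions of the hard-core and Ising models up to their uniqueness thresholds.
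\end{abstract}

\maketitle

\section{Introduction}

For a convex function $\Phi$ and a non-negative random variable $Z$, the gap in Jensen's inequality
\[
H_\Phi(Z)=\E\Phi(Z)-\Phi(\E Z)
\]
is called the $\Phi$-entropy of $Z$. When $Z$ is a function of independent variables $X_1,\dots,X_n$ and $1/\Phi''$ is concave, this quantity is at most the sum of the entropies obtained by letting one variable vary at a time. This \emph{subadditivity} is the starting point of the entropy method for concentration inequalities \cite{BLM13}.

Independence can be relaxed a great deal. For many Gibbs distributions, subadditivity of the ordinary entropy holds up to a constant that does not grow with $n$. This was first understood on lattices \cite{SZ92,LY93}. For the hard-core and Ising models on graphs of bounded degree, it is now known throughout the uniqueness region \cite{CLV21}.

Chen and Tropp \cite{CT14} defined the $\Phi$-entropy of a positive semi-definite random matrix $\bZ$ by
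\[
H_\Phi(\bZ)=\tr\left[\E\Phi(\bZ)-\Phi(\E\bZ)\right],
\]
where $\tr$ is the normalised trace. They proved subadditivity over independent variables for a class \textbf{(C2)} containing $u\log u$ and $u^p$, $1\le p\le2$. Cheng and Hsieh \cite{CH16} showed that the classical characterisations of subadditivity all have matrix forms, and derived an operator Efron--Stein inequality. They proposed exponential matrix inequalities and the mixing of quantum ensembles as the next goals.

For dependent variables, the natural question is whether a scalar inequality implies its matrix form. For the variance it does, because one can argue entry by entry. For the entropy there is no such argument, and the general comparison of Gao, Junge, LaRacuente and Li \cite{GJLL} loses a factor of order $\log n$ for $n$ spins. In this paper we remove the loss for spin systems, under the assumption that the scalar inequality holds for every boundary condition. We obtain
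\begin{equation}\label{eq:goal}
H_\Phi(\bZ)\le C\sum_{i=1}^n\E H^{(i)}_\Phi(\bZ)
\end{equation}
with one constant $C$ for all $\Phi\in\textbf{(C2)}$ and all matrix dimensions.

\subsection{Our Results}

\begin{table}[h]
\caption{Equivalent properties of a regular spin system, each required under every boundary condition (Theorem~\ref{theo:equiv}). The last two rows are for graphs of bounded degree.}\label{table}
\centering
\begin{tabular}{l|l}
\hline
\textbf{Classical statement} & \textbf{Matrix statement, in all dimensions}\\
\hline
(a) modified log-Sobolev inequality & (d) $\Phi$-Sobolev inequality, $\Phi\in\textbf{(C2)}$\\
 & (e) exponential decay of $H_\Phi$, $\Phi\in\textbf{(C2)}$\\
(b) approximate subadditivity of entropy & (c) inequality \eqref{eq:goal}, $\Phi\in\textbf{(C2)}$\\
\hline
(f) Efron--Stein inequality & (g) operator Efron--Stein inequality\\
(h) spectral independence & \\
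\hline
\end{tabular}
\end{table}

Our main result, Theorem~\ref{theo:main}, is the implication (a)$\Rightarrow$(c) in Table~\ref{table}. It uses the scalar inequality as a black box and needs no underlying graph. Long-range and many-body interactions are allowed, provided that they are summable. Combined with known scalar results, it gives \eqref{eq:goal} for the hard-core and Ising models up to their uniqueness thresholds, for colourings, and for matchings (Corollary~\ref{coro:models}).

Spin glasses have interactions that are not summable. For Ising models of this kind, Theorem~\ref{theo:ising} shows that the constant obtained by stochastic localisation in the scalar case remains valid for matrices once it is raised to a universal power.

Finally, Theorem~\ref{theo:ES} derives an exponential matrix Efron--Stein inequality from \eqref{eq:goal}. For a $d\times d$ matrix function of any of the models above, the expected deviation is of order $\sqrt{\log d}$. The Poincar\'e inequality gives only $\log d$ \cite{HT21}.

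The proof has three steps. First, Talagrand's comparison theorem bounds the correlation between a random matrix and \emph{any} subgaussian vector by the matrix $\Phi$-entropy (Proposition~\ref{prop:key}). Second, we run the dynamics on the spin variables for a fixed time. The scalar inequality makes the resulting vector subgaussian with a small constant, and the change made along the way is paid for by the right side of \eqref{eq:goal}. Third, we reveal the spins in a random order and sum the resulting estimates.

We do not settle whether a scalar logarithmic Sobolev inequality implies its matrix form for an arbitrary Markov chain. Our proof needs the scalar inequality for conditional distributions, and the constant in Theorem~\ref{theo:main} is large.

\subsection{Prior Work}

Matrix $\Phi$-Sobolev inequalities and their equivalence with entropy decay were studied by Cheng, Hsieh and Tomamichel \cite{CHT17}. The version with $\Phi(u)=u\log u$ that is uniform in the dimension is known as the complete modified logarithmic Sobolev inequality \cite{GJL20,GJLL}. Related inequalities on lattices appear in work on quantum Gibbs samplers, for example \cite{CRS20}. Wang and Gohari \cite{WG26} give examples where matrix $\Phi$-entropy contraction coefficients exceed the scalar ones.

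Huang and Tropp derived exponential matrix concentration from a scalar Poincar\'e inequality, and asked what role logarithmic Sobolev inequalities can play \cite{HT21}. Subgaussian bounds were known under a curvature condition \cite{HT21b}, under Dobrushin's smallness condition \cite{PMT16}, and for linear functions under $\ell_\infty$-independence \cite{KKS22}.

The closest result is due to Ercan \cite{Erc26}, who proves sharp matrix entropy contraction for Lorentzian laws, including all matroids. His tool is a two-particle inequality based on Lieb's three-matrix theorem. For $\Phi(u)=u\log u$ on graphs of bounded degree, we expect that this tool could be combined with the scheme of \cite{CLV21} to give a second proof of that case. The argument here is different.

Several ideas below are borrowed. Revealing one spin at a time is the martingale method of Lu and Yau \cite{LY93}. The localisation in Section~\ref{sec:proof2} is that of \cite{EKZ22,CE25}. The use of many independent copies in Proposition~\ref{prop:key} follows Liu \cite{Liu25} and van Handel \cite{vH25}. The passage from entropy decay to concentration in Section~\ref{sec:ES} is a transport argument of the kind used in \cite{GJL20,Erc26}.

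Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:equiv} and~\ref{sec:ising} state the subadditivity theorems, and Section~\ref{sec:ES} applies them. Their proofs occupy Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Two elementary lemmas are collected in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $\M_d^{\mathrm{sa}}$, $\M_d^+$ and $\M_d^{++}$ for the Hermitian, positive semi-definite and positive definite $d\times d$ matrices. The symbol $\preceq$ denotes the L\"owner order and $\|\cdot\|$ the operator norm.

Let $\Phi:[0,\infty)\to\R$ be continuous, convex and twice continuously differentiable on $(0,\infty)$, and put $\Psi=\Phi'$. A non-affine $\Phi$ belongs to \textbf{(C2)} if, for every $d$, the Fr\'echet derivative $\mathsf D\Psi[\bA]$ is invertible on $\M_d^{\mathrm{sa}}$ and its inverse is a concave function of $\bA\in\M_d^{++}$. Affine functions have zero entropy and will be ignored. Each $\bA\in\M_d^{++}$ defines two Euclidean norms on $\M_d^{\mathrm{sa}}$,
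\[
\|\bB\|_{\bA}^2\triangleq\tr\left[\bB\,\mathsf D\Psi[\bA](\bB)\right],\qquad
\|\bG\|_{\bA,*}^2\triangleq\tr\left[\bG\,(\mathsf D\Psi[\bA])^{-1}(\bG)\right].
\]
They are dual under the pairing $\tr[\bB\bG]$. The first is the Hessian of the convex $C^2$ function $\tr\Phi$ at $\bA$. By the definition of \textbf{(C2)},
\begin{equation}\label{eq:concave}
\bA\mapsto\|\bG\|^2_{\bA,*}\ \text{is concave},\qquad
(\bA,\bB)\mapsto\|\bB\|_{\bA}^2\ \text{is jointly convex}.
\end{equation}
The second statement follows from the first, since $\|\bB\|_{\bA}^2=\sup_{\bG}\{2\tr[\bB\bG]-\|\bG\|^2_{\bA,*}\}$.

The matrix functions whose entropy we estimate are defined on finite sets. In proofs we assume that their values are positive definite; the general case follows by adding $\varepsilon\bm I$ and letting $\varepsilon\downarrow0$. When $\Phi$ is fixed, $H_\nu(\bZ)$ denotes the $\Phi$-entropy under the law $\nu$. For scalar functions and $\Phi(u)=u\log u$ we write $\Ent_\nu$.

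A random vector $W\in\R^N$ is \emph{$\sigma$-subgaussian} if $\E e^{\langle u,W\rangle}\le e^{\sigma^2|u|^2/2}$ for all $u\in\R^N$. Throughout, $c_0$ is the constant in the following consequence of the majorising measure theorem.

\begin{theo}[Talagrand \cite{Tal87}]\label{theo:Tal}
There is a universal constant $c_0\ge1$ with the following property. If $W\in\R^N$ is $\sigma$-subgaussian, $g\in\R^N$ is standard Gaussian and $T\subset\R^N$ is finite, then
\[
\E\max_{y\in T}\langle y,W\rangle\le c_0\,\sigma\,\E\max_{y\in T}\langle y,g\rangle .
\]
\end{theo}

\subsection{Classical inequalities for spin systems}

Let $X=(X_1,\dots,X_n)$ have law $\mu$ on $[q]^n$, with support $\Omega$. Denote by $\mu_i(\cdot\,|x)$ the law of $X_i$ given that the other spins agree with $x$, and by $\E_i$ the corresponding conditional expectation. A \emph{pinning} of $\mu$ with free set $S\subseteq[n]$ is a conditional law $\nu=\mu(\cdot\,|X_{S^c}=\tau)$, where $\tau$ has positive probability. In particular, $\mu$ is a pinning of itself.

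The Glauber dynamics of $\nu$ has generator $L=\sum_{i\in S}(\E_i-\mathrm{id})$ and semigroup $P_t=e^{tL}$. Both act entrywise on matrix functions and are self-adjoint in $L^2(\nu)$. We put
\begin{align*}
H^{(i)}(\bZ)&\triangleq\tr\left[\E_i\Phi(\bZ)-\Phi(\E_i\bZ)\right],\qquad
\cD_\nu(\bZ)\triangleq\sum_{i\in S}\E_\nu H^{(i)}(\bZ),\\
\cE_\nu(\bZ,\bF)&\triangleq-\E_\nu\tr[\bZ\,L\bF]=\sum_{i\in S}\E_\nu\tr\left[(\bZ-\E_i\bZ)(\bF-\E_i\bF)\right].
\end{align*}
The \emph{modified logarithmic Sobolev inequality} for $\nu$ with constant $\alpha>0$ reads
\begin{equation}\label{eq:MLSI}
\alpha\Ent_\nu(f)\le\cE_\nu(f,\log f)\qquad\text{for all scalar } f>0 .
\end{equation}
It is equivalent to $\Ent_\nu(P_tf)\le e^{-\alpha t}\Ent_\nu(f)$ for all $f\geq 0$ and $t\geq 0$.

\begin{defn}[Regular Spin Systems]\label{defn:regular}
Let $b\in(0,1]$ and $K\ge1$. The law $\mu$ is \emph{$(b,K)$-regular} if the following hold.
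\begin{enumerate}
\item[(R1)] For every pinning $\nu$, every site $i$ and every value $a$, the probability $\nu(X_i=a)$ is either zero or at least $b$.
\item[(R2)] There is a matrix $\mathsf C=(c_{ij})$ with non-negative entries and $\|\mathsf C\|\le K$ such that
\[
d_{\mathrm{TV}}\big(\mu_i(\cdot\,|x),\mu_i(\cdot\,|y)\big)\le\sum_jc_{ij}\,\mathbf 1\{x_j\ne y_j\}\qquad\text{for all } x,y\in\Omega,\ i\in[n].
\]
\end{enumerate}
\end{defn}

Dobrushin's condition asks for $\|\mathsf C\|<1$. Here any finite bound is allowed, so regularity holds at every temperature and says nothing about mixing. For example, let $\mu(x)\propto\exp\sum_{A\subseteq[n]}U_A(x_A)$ with $\sum_{A\ni i}|A|\,\|U_A\|_\infty\le K$ for all $i$. Then $\mu$ is $(e^{-2K}/q,K)$-regular, with $c_{ij}=\sum_{A\ni i,j}\|U_A\|_\infty$. Pinnings of a $(b,K)$-regular law are $(b,K)$-regular.

By a \emph{Gibbs distribution of degree $\Delta$} we mean a law
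\[
\mu(x)\propto\prod_i\phi_i(x_i)\prod_{\{i,j\}\in E}\phi_{ij}(x_i,x_j),
\]
where the weights are non-negative, the graph $([n],E)$ has maximum degree at most $\Delta$, and the Glauber dynamics of every pinning is irreducible. Such a law satisfies (R2) with the adjacency matrix and $K=\Delta$. It is \emph{$\kappa$-spectrally independent} if, for every pinning $\nu$ and all real functions $g_i$,
\begin{equation}\label{eq:SI}
\Var_\nu\Big(\sum_{i\in S}g_i(X_i)\Big)\le\kappa\sum_{i\in S}\Var_\nu\big(g_i(X_i)\big).
\end{equation}
Equivalently, the influence matrices of \cite{CLV21} have largest eigenvalue at most $\kappa-1$.

\begin{theo}[\cite{CLV21,BCCPSV22}]\label{theo:CLV}
A Gibbs distribution of degree $\Delta$ that satisfies \textnormal{(R1)} and is $\kappa$-spectrally independent satisfies \eqref{eq:MLSI}, with a constant $\alpha>0$ depending only on $\Delta$, $b$ and $\kappa$.
\end{theo}

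These hypotheses pass to pinnings, so the conclusion holds for every pinning.

\section{Equivalent Characterisations of Subadditivity for Dependent Variables}\label{sec:equiv}

\begin{theo}[Subadditivity of Matrix $\Phi$-Entropies for Dependent Variables]\label{theo:main}
Let $\mu$ be $(b,K)$-regular. Suppose that every pinning of $\mu$ satisfies the scalar inequality \eqref{eq:MLSI} with a constant $\alpha\in(0,1]$. Then for every $\Phi\in\textnormal{\textbf{(C2)}}$, every $d\ge1$ and every $\bZ:\Omega\to\M_d^+$,
\[
H_\mu(\bZ)\le C\sum_{i=1}^n\E_\mu H^{(i)}(\bZ),\qquad
C=\frac{32}{b^2}\left(\frac{64\,c_0^2K}{\alpha^2b}\right)^{2K/\alpha}.
\]
\end{theo}

We prove this in Section~\ref{sec:proof1}. It supplies the difficult implication in the next theorem. There, equivalence means that a finite constant in one statement gives a finite constant in each of the others, with a bound involving only that constant, $b$, $K$ and, where relevant, $\Delta$.

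\begin{theo}\label{theo:equiv}
Let $\mu$ be $(b,K)$-regular. The following statements, each required for every pinning $\nu$, are equivalent. In \textnormal{(c)--(e)}, $\Phi$ ranges over \textnormal{\textbf{(C2)}} and $\bZ$ over positive definite matrix functions of all dimensions.
\begin{enumerate}
\item[(a)] $\Ent_\nu(f)\le C\,\cE_\nu(f,\log f)$ for scalar $f>0$;
\item[(b)] $\Ent_\nu(f)\le C\sum_{i\in S}\E_\nu\left[\E_i(f\log f)-\E_if\log\E_if\right]$ for scalar $f>0$;
\item[(c)] $H_\nu(\bZ)\le C\,\cD_\nu(\bZ)$;
\item[(d)] $H_\nu(\bZ)\le C\,\cE_\nu(\bZ,\Psi(\bZ))$;
\item[(e)] $H_\nu(P_t\bZ)\le e^{-t/C}H_\nu(\bZ)$ for all $t\ge0$.
\end{enumerate}
If $\mu$ is a Gibbs distribution of degree $\Delta$, they are also equivalent to each of the following.
\begin{enumerate}
\item[(f)] $\Var_\nu(f)\le C\sum_{i\in S}\E_\nu(f-\E_if)^2$ for real $f$;
\item[(g)] $\E_\nu(\bF-\E_\nu\bF)^2\preceq C\sum_{i\in S}\E_\nu(\bF-\E_i\bF)^2$ for Hermitian $\bF$ of all dimensions;
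\item[(h)] inequality \eqref{eq:SI} holds with $\kappa=C$.
\end{enumerate}
\end{theo}

\begin{proof}
(a)$\Rightarrow$(c): Apply Theorem~\ref{theo:main} to $\nu$, with $\alpha=\min\{1,1/C\}$.

(c)$\Rightarrow$(d): Convexity of $\tr\Phi$ gives $\tr\Phi(\bZ)-\tr\Phi(\E_i\bZ)\le\tr[\Psi(\bZ)(\bZ-\E_i\bZ)]$. Hence $\cD_\nu(\bZ)\le\cE_\nu(\bZ,\Psi(\bZ))$. The same inequality proves (b)$\Rightarrow$(a).

(d)$\Leftrightarrow$(e): This follows from $\frac{\dd}{\dd t}H_\nu(P_t\bZ)=-\cE_\nu(P_t\bZ,\Psi(P_t\bZ))$.

(c)$\Rightarrow$(b), (d)$\Rightarrow$(a) and (c)$\Rightarrow$(f): Take $d=1$, with $\Phi(u)=u\log u$ or $\Phi(u)=u^2$.

(f)$\Leftrightarrow$(g): For a fixed vector $v$, apply (f) to the real and imaginary parts of the coordinates of $\bF v$, and add. The converse is the case $d=1$.

(f)$\Rightarrow$(h): If $f=\sum_ig_i(X_i)$, then $\E_\nu(f-\E_if)^2=\E_\nu(g_i-\E_ig_i)^2\le\Var_\nu(g_i)$.

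(h)$\Rightarrow$(a): This is Theorem~\ref{theo:CLV}.
\end{proof}

The hypotheses of Theorem~\ref{theo:CLV} are verified in \cite{CLV21}, and in the works cited there, for the following models.

\begin{coro}\label{coro:models}
Fix $\Delta\ge3$ and one of the following models, with fixed parameters, on a graph of maximum degree at most $\Delta$:
\begin{enumerate}
\item the hard-core model with fugacity $\lambda<(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$;
\item the Ising model in a uniform field, with weight $\beta\in(\frac{\Delta-2}{\Delta},\frac{\Delta}{\Delta-2})$ on each monochromatic edge;
\item uniform proper $q$-colourings of a triangle-free graph, where $q>\alpha^*\Delta$ and $\alpha^*\approx1.763$ solves $x=e^{1/x}$;
\item the monomer--dimer model with any fugacity.
\end{enumerate}
Then \textnormal{(c)--(e)} hold with a constant that depends only on $\Delta$ and the parameters.
\end{coro}

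\begin{remark}
Let $\Phi(u)=u\log u$, and let $\bZ(x)$ be the state of a quantum system $Q$. Then (c) reads
\[
I(Q;X)\le C\sum_iI(Q;X_i\,|\,X_j,\ j\ne i).
\]
Statement (e) says that the Holevo quantity of the ensemble decays under the dynamics at a rate independent of $n$ and of the size of $Q$.
\end{remark}

\section{Ising Models with Non-Summable Interactions}\label{sec:ising}

For a real symmetric matrix $J$ and $h\in\R^n$, let
\[
\mu_{J,h}(x)\propto\exp\left(\tfrac12\langle x,Jx\rangle+\langle h,x\rangle\right),\qquad x\in\{-1,1\}^n .
\]
Adding a multiple of the identity to $J$ does not change this law, so we may assume $J\succeq0$. Neither (R1) nor (R2) is assumed in this section.

\begin{theo}[Subadditivity for Ising Models]\label{theo:ising}
Let $J\succeq0$. Suppose that $\kappa$ is a continuous function with $\|\Cov(\mu_{sJ,h'})\|\le\kappa(s)$ for all $s\in[0,1]$ and all $h'\in\R^n$. Then for every $\mu=\mu_{J,h}$, every $\Phi\in\textnormal{\textbf{(C2)}}$ and every $\bZ:\{-1,1\}^n\to\M_d^+$,
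\[
H_\mu(\bZ)\le\exp\left(c_0^2\,\|J\|\int_0^1\kappa(s)\,\dd s\right)\sum_{i=1}^n\E_\mu H^{(i)}(\bZ).
\]
\end{theo}

Section~\ref{sec:proof2} contains the proof. For scalar entropy, the same bound without the factor $c_0^2$ is due to Chen and Eldan \cite{CE25}.

If $\|J\|<1$, the Poincar\'e inequality of Eldan, Koehler and Zeitouni \cite{EKZ22} allows the choice $\kappa(s)=(1-s\|J\|)^{-1}$. The constant is then $(1-\|J\|)^{-c_0^2}$. In the Sherrington--Kirkpatrick model, the couplings $J_{ij}$, $i<j$, are independent centred Gaussians of variance $\beta^2/n$, and the width of the spectrum of $J$ tends to $4\beta$. So for $\beta<1/4$, with probability tending to one, \eqref{eq:goal} holds for all external fields with a constant depending only on $\beta$.

\section{Applications: Exponential Matrix Efron--Stein Inequality}\label{sec:ES}

Let $X\sim\mu$, and obtain $X^{(i)}$ from $X$ by resampling the $i$-th spin from $\mu_i(\cdot\,|X)$. The pair $(X,X^{(i)})$ is exchangeable. For $\bF:\Omega\to\M_d^{\mathrm{sa}}$, define
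\[
\bm\Gamma(X)\triangleq\frac12\sum_{i=1}^n\E\left[\big(\bF(X)-\bF(X^{(i)})\big)^2\,\Big|\,X\right].
\]

\begin{theo}[Exponential Matrix Efron--Stein Inequality]\label{theo:ES}
Let $\mu$ satisfy the hypotheses of Theorem~\ref{theo:main} or of Theorem~\ref{theo:ising}, and let $C$ be the resulting subadditivity constant. Whenever $\psi>0$ and $4C\theta^2\le\psi$,
\[
\log\E\tr e^{\theta(\bF-\E\bF)}\le\frac{2C\theta^2}{\psi}\,\log\E\tr e^{\psi\bm\Gamma}.
\]
If $\bm\Gamma\preceq v\bm I$ everywhere, then for all $r\ge0$,
\[
\mathbb P\left\{\lambda_{\max}(\bF-\E\bF)\ge r\right\}\le d\,e^{-r^2/(4Cv)},\qquad
\E\lambda_{\max}(\bF-\E\bF)\le2\sqrt{Cv\log d}.
\]
\end{theo}

For independent variables, an inequality of the first form was proved by Paulin, Mackey and Tropp \cite{PMT16}.

\begin{proof}
Take $\Phi(u)=u\log u$ and assume $\E\bF=\bm0$. Put
\[
\bZ=\frac{e^{\theta\bF}}{\E\tr e^{\theta\bF}},\qquad D=\E\tr[\bZ\log\bZ],\qquad\Lambda=\log\E\tr e^{\psi\bm\Gamma}\ge 0,
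\]
so that $\log\E\tr e^{\theta\bF}=\theta\,\E\tr[\bZ\bF]-D$.

Let $\bZ_t=P_t\bZ$ and $\eta(t)=H_\mu(\bZ_t)$. Since $\tr\E\bZ=1$, we have $\tr\Phi(\E\bZ)\ge0$ and thus $\eta(0)\le D$. The argument for (c)$\Rightarrow$(d) above gives
\[
-\eta'(t)=\cE_\mu(\bZ_t,\log\bZ_t)\ge\eta(t)/C .
\]
Therefore $\bZ_t\to\E\bZ$. Moreover $\sqrt{-\eta'}\le-\sqrt C\,\eta'/\sqrt\eta$ while $\eta>0$, so
\[
\int_0^\infty\sqrt{-\eta'(t)}\,\dd t\le2\sqrt{CD}.
\]
Next, write
\[
\cE_\mu(\bZ_t,\bF)=\frac12\sum_i\E\tr\left[\big(\bZ_t(X)-\bZ_t(X^{(i)})\big)\big(\bF(X)-\bF(X^{(i)})\big)\right].
\]
Lemma~\ref{lemm:mean}, the Cauchy--Schwarz inequality and exchangeability bound the square of this quantity by $-\eta'(t)\,\E\tr[\bZ_t\bm\Gamma]$. Hence
\begin{equation}\label{eq:transport}
\big|\E\tr[\bZ\bF]\big|=\left|\int_0^\infty\cE_\mu(\bZ_t,\bF)\,\dd t\right|\le2\sqrt{CD}\;\sup_{t\ge0}\big(\E\tr[\bZ_t\bm\Gamma]\big)^{1/2}.
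\end{equation}
The Gibbs variational principle and Jensen's inequality give
\[
\psi\,\E\tr[\bZ_t\bm\Gamma]\le\E\tr[\bZ_t\log\bZ_t]+\Lambda\le D+\Lambda .
\]
With $a=|\theta|\sqrt{C/\psi}\le1/2$, we conclude that
\[
\log\E\tr e^{\theta\bF}\le2a\sqrt{D(D+\Lambda)}-D\le\tfrac12D+2a^2(D+\Lambda)-D\le2a^2\Lambda .
\]
If $\bm\Gamma\preceq v\bm I$, then \eqref{eq:transport} gives $\log\E\tr e^{\theta\bF}\le2|\theta|\sqrt{CvD}-D\le Cv\theta^2$ for every real $\theta$. The last two claims follow from $e^{\theta\lambda_{\max}(\bF)}\le d\tr e^{\theta\bF}$ by optimising over $\theta>0$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof1}

Fix $\Phi\in\textbf{(C2)}$. Section~\ref{sec:key} bounds correlations with subgaussian vectors. Section~\ref{sec:onesite} uses this to control the entropy carried by single spins. Section~\ref{sec:sum} sums over the spins.

\subsection{Correlation with a subgaussian vector}\label{sec:key}

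\begin{lemm}[Gaussian Case]\label{lemm:Gauss}
Let $g\in\R^N$ be standard Gaussian. Let $\bZ$ be a random matrix on the same probability space, taking finitely many values in $\M_d^{++}$. Then
\[
\sum_{k=1}^N\big\|\E[g_k\bZ]\big\|^2_{\E\bZ}\le2H_\Phi(\bZ).
\]
\end{lemm}

\begin{proof}
Write $\E[\bZ|g]=\bm Y(g)$. By Jensen's inequality, $H_\Phi(\bm Y(g))\le H_\Phi(\bZ)$. Let $\beta$ be a standard Brownian motion in $\R^N$, and let $\bm Y_t=\E[\bm Y(\beta_1)\,|\,\beta_s,\ s\le t]$ for $0\le t\le1$. This martingale stays in a compact subset of $\M_d^{++}$ and has a representation $\dd\bm Y_t=\sum_k\bB_{k,t}\,\dd\beta_{k,t}$. It\^o's formula and the joint convexity in \eqref{eq:concave} give
\[
H_\Phi(\bm Y(g))=\frac12\sum_k\E\int_0^1\|\bB_{k,t}\|^2_{\bm Y_t}\,\dd t\ge\frac12\sum_k\Big\|\E\int_0^1\bB_{k,t}\,\dd t\Big\|^2_{\E\bZ}.
\]
By the It\^o isometry, $\E\int_0^1\bB_{k,t}\,\dd t=\E[\beta_{k,1}\bm Y_1]=\E[g_k\bZ]$.
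\end{proof}

The hypothesis of the next proposition concerns scalars only. It is the one place where scalar information is converted into matrix information.

\begin{prop}[Subgaussian Case]\label{prop:key}
Let $\nu$ be a law on a finite set $\Omega$, and let $W:\Omega\to\R^N$ be $\sigma$-subgaussian under $\nu$. For every $\bZ:\Omega\to\M_d^{++}$,
\[
\sum_{k=1}^N\big\|\E_\nu[W_k\bZ]\big\|^2_{\E_\nu\bZ}\le2c_0^2\sigma^2H_\nu(\bZ).
\]
\end{prop}

\begin{proof}
Fix $\bG_1,\dots,\bG_N\in\M_d^{\mathrm{sa}}$ and put $y(x)=(\tr[\bZ(x)\bG_k])_{k\le N}$. Choose laws $\nu_m\to\nu$ on $\Omega$ such that $m\nu_m$ is integer-valued. Let $T_m\subset\Omega^m$ be the set of sequences with empirical law $\nu_m$.

Take independent samples $Y_1,\dots,Y_m$ from $\nu$ and independent standard Gaussian vectors $g_1,\dots,g_m\in\R^N$. The vector $(W(Y_1),\dots,W(Y_m))\in\R^{Nm}$ is $\sigma$-subgaussian, so Theorem~\ref{theo:Tal} yields
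\begin{equation}\label{eq:types}
\frac1m\,\E\max_{x\in T_m}\sum_{j=1}^m\langle y(x_j),W(Y_j)\rangle\le c_0\sigma\cdot\frac1m\,\E\max_{x\in T_m}\sum_{j=1}^m\langle y(x_j),g_j\rangle .
\end{equation}

By the law of large numbers, $(Y_1,\dots,Y_m)$ can be turned into an element of $T_m$ by changing $o(m)$ entries in expectation. Since $y$ and $W$ are bounded, the left side of \eqref{eq:types} is at least $\E_\nu\langle y,W\rangle-o(1)$.

For the right side, let $x^*\in T_m$ be a measurable choice of maximiser, and let $I$ be an independent uniform element of $[m]$. Then $x_I^*$ has law $\nu_m$, and $g_I$ is standard Gaussian. By duality of the two norms and Lemma~\ref{lemm:Gauss},
\begin{align*}
\frac1m\,\E\max_{x\in T_m}\sum_{j}\langle y(x_j),g_j\rangle
&=\sum_k\tr\big[\bG_k\,\E[g_{I,k}\bZ(x_I^*)]\big]\\
&\le\sqrt{2H_{\nu_m}(\bZ)}\,\Big(\sum_k\|\bG_k\|^2_{\E_{\nu_m}\bZ,*}\Big)^{1/2}.
\end{align*}
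Letting $m\to\infty$ in \eqref{eq:types}, we obtain
\[
\sum_k\tr\big[\bG_k\,\E_\nu[W_k\bZ]\big]=\E_\nu\langle y,W\rangle\le c_0\sigma\sqrt{2H_\nu(\bZ)}\,\Big(\sum_k\|\bG_k\|^2_{\E_\nu\bZ,*}\Big)^{1/2}.
\]
Taking the supremum over the $\bG_k$ proves the claim.
\end{proof}

\subsection{The entropy carried by single spins}\label{sec:onesite}

\begin{prop}\label{prop:onesite}
Under the hypotheses of Theorem~\ref{theo:main}, let $\nu$ be a pinning with free set $S$. For every $t\ge0$,
\[
\sum_{i\in S}H_\nu\big(\E_\nu[\bZ|X_i]\big)\le\frac{8}{b^2}\,e^{2Kt}\,\cD_\nu(\bZ)+\frac{8c_0^2}{\alpha b}\,e^{-\alpha t}\,H_\nu(\bZ).
\]
\end{prop}

\begin{proof}
In this proof $\E=\E_\nu$, the semigroup is that of $\nu$, and $\bM=\E\bZ$. The index $(i,a)$ runs over pairs with $i\in S$ and $p_{ia}\triangleq\nu(X_i=a)>0$. By (R1), $p_{ia}\ge b$. Define
\[
\xi_{ia}(x)=\frac{\mathbf 1\{x_i=a\}-p_{ia}}{\sqrt{p_{ia}}}.
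\]
Then $\E[\xi_{ia}\bZ]=\sqrt{p_{ia}}\,(\E[\bZ|X_i=a]-\bM)$. The upper bound in Lemma~\ref{lemm:chi} gives
\begin{align}
\sum_{i\in S}H_\nu\big(\E[\bZ|X_i]\big)&\le\sum_{i,a}\big\|\E[\xi_{ia}\bZ]\big\|_{\bM}^2\notag\\
&\le2\sum_{i,a}\big\|\E[(P_t\xi_{ia})\bZ]\big\|^2_{\bM}+2\sum_{i,a}\big\|\E[(\xi_{ia}-P_t\xi_{ia})\bZ]\big\|^2_{\bM}.\label{eq:split}
\end{align}
We bound the two sums separately.

\medskip
\noindent\emph{The first sum.}
Fix a real vector $u=(u_{ia})$ and let $\varphi=\langle u,\xi\rangle$, so that $\E\varphi=0$. If $x$ and $x'$ differ only at site $i$, then $|\varphi(x)-\varphi(x')|^2\le\frac2b\sum_au_{ia}^2$. Using $(e^r-e^s)(r-s)\le\frac12(e^r+e^s)(r-s)^2$ and exchangeability, we find
\[
\cE_\nu(e^\varphi,\varphi)\le\frac12\sum_{i\in S}\E\left[e^{\varphi(X)}\big(\varphi(X)-\varphi(X^{(i)})\big)^2\right]\le\frac{|u|^2}{b}\,\E e^\varphi .
\]
Apply this with $\lambda u$ in place of $u$ and use \eqref{eq:MLSI}. The result is
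\[
\frac{\dd}{\dd\lambda}\Big(\frac1\lambda\log\E e^{\lambda\varphi}\Big)=\frac{\Ent_\nu(e^{\lambda\varphi})}{\lambda^2\,\E e^{\lambda\varphi}}\le\frac{|u|^2}{\alpha b}.
\]
Integrating, as in Herbst's argument, gives $\log\E e^{\lambda\varphi}\le\lambda^2|u|^2/(\alpha b)$ for $\lambda>0$.

Now let $f$ range over probability densities with respect to $\nu$. By the variational formula for entropy, self-adjointness of $P_t$, and the scalar entropy decay,
\begin{align*}
\log\E e^{P_t\varphi}&=\sup_f\big\{\E[(P_tf)\varphi]-\Ent_\nu(f)\big\}
\le\sup_f\big\{\E[(P_tf)\varphi]-e^{\alpha t}\Ent_\nu(P_tf)\big\}\\
&\le e^{\alpha t}\log\E\exp(e^{-\alpha t}\varphi)\le\frac{e^{-\alpha t}}{\alpha b}\,|u|^2 .
\end{align*}
Thus the vector $P_t\xi$ is $\sigma$-subgaussian with $\sigma^2=2e^{-\alpha t}/(\alpha b)$. Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:first}
\sum_{i,a}\big\|\E[(P_t\xi_{ia})\bZ]\big\|^2_{\bM}\le\frac{4c_0^2}{\alpha b}\,e^{-\alpha t}H_\nu(\bZ).
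\end{equation}

\medskip
\noindent\emph{The second sum.}
Fix Hermitian matrices $\bG_{ia}$ and put $\bF=\sum_{i,a}\xi_{ia}\bG_{ia}$. Then
\begin{equation}\label{eq:dual}
\sum_{i,a}\tr\big[\bG_{ia}\,\E[(\xi_{ia}-P_t\xi_{ia})\bZ]\big]=\E\tr[\bZ(\bF-P_t\bF)]=\int_0^t\cE_\nu(\bZ,P_s\bF)\,\dd s .
\end{equation}
By duality and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\cE_\nu(\bZ,P_s\bF)^2\le\Big(\sum_{j\in S}\E\|\bZ-\E_j\bZ\|^2_{\E_j\bZ}\Big)\Big(\sum_{j\in S}\E\|P_s\bF-\E_jP_s\bF\|^2_{\E_j\bZ,*}\Big).
\end{equation}
Every atom of $\mu_j(\cdot\,|x)$ has mass at least $b$. So the lower bound in Lemma~\ref{lemm:chi} shows that the first factor is at most $\frac2b\cD_\nu(\bZ)$.

To bound the second factor, start two copies $(Y_s)$ and $(Y'_s)$ of the dynamics from configurations $x,x'$ in the support of $\nu$ that differ only at $j$. Use the same clocks, and couple each update optimally. By (R2), the probabilities $\pi_i(s)=\mathbb P\{Y_{s,i}\ne Y'_{s,i}\}$ satisfy $\pi_i'\le-\pi_i+\sum_kc_{ik}\pi_k$. Since $\mathsf C$ has non-negative entries,
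\[
\pi_i(s)\le\mathsf R_{ij},\qquad\text{where }\ \mathsf R\triangleq e^{-s}e^{s\mathsf C}\ \text{ and }\ \|\mathsf R\|\le e^{(K-1)s}.
\]
For $\bA\in\M_d^{++}$, changing the $i$-th spin changes $\bF$ by at most
\[
w_i(\bA)\triangleq\Big(\frac2b\sum_a\|\bG_{ia}\|^2_{\bA,*}\Big)^{1/2}
\]
in the norm $\|\cdot\|_{\bA,*}$. As $\bF$ is a sum of functions of single spins, it follows that
\[
\|P_s\bF(x)-P_s\bF(x')\|_{\bA,*}\le\sum_{i\in S}\mathsf R_{ij}\,w_i(\bA).
\]
Take $\bA=\E_j\bZ(x)$ and average over $x'_j\sim\mu_j(\cdot\,|x)$. Minkowski's inequality then gives
\[
\Big(\E\|P_s\bF-\E_jP_s\bF\|^2_{\E_j\bZ,*}\Big)^{1/2}\le\sum_{i\in S}\mathsf R_{ij}\big(\E\,w_i(\E_j\bZ)^2\big)^{1/2}\le\sum_{i\in S}\mathsf R_{ij}\,w_i(\bM).
\]
The last step uses the concavity of $w_i^2$, from \eqref{eq:concave}, and $\E\E_j\bZ=\bM$. Squaring and summing over $j$ bounds the second factor in \eqref{eq:CS} by $\frac2be^{2(K-1)s}\sum_{i,a}\|\bG_{ia}\|^2_{\bM,*}$.

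Since $\int_0^te^{(K-1)s}\,\dd s\le e^{Kt}$, the quantity \eqref{eq:dual} is at most
\[
\frac2b\,e^{Kt}\,\cD_\nu(\bZ)^{1/2}\Big(\sum_{i,a}\|\bG_{ia}\|^2_{\bM,*}\Big)^{1/2}.
\]
Taking the supremum over the $\bG_{ia}$, we get
\begin{equation}\label{eq:second}
\sum_{i,a}\big\|\E[(\xi_{ia}-P_t\xi_{ia})\bZ]\big\|^2_{\bM}\le\frac4{b^2}\,e^{2Kt}\,\cD_\nu(\bZ).
\end{equation}
Substituting \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:split} completes the proof.
\end{proof}

\subsection{Subadditivity of matrix $\Phi$-entropies}\label{sec:sum}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
For $0\le k\le n$, let $S_k$ be a uniformly random $k$-element subset of $[n]$, independent of $X\sim\mu$. Let $\nu_k$ be the random pinning obtained by fixing the spins outside $S_k$ to their values in $X$. Put $h_k=\E H_{\nu_k}(\bZ)$. Then $h_0=0$ and $h_n=H_\mu(\bZ)$. Each site is free with probability $k/n$, so
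\[
\E\,\cD_{\nu_k}(\bZ)=\frac kn\,\cD_\mu(\bZ).
\]
For any law $\nu$ we have the chain rule $H_\nu(\bZ)=H_\nu(\E_\nu[\bZ|X_i])+\E_\nu H_{\nu(\cdot|X_i)}(\bZ)$. Removing a uniform element from $S_k$ leaves a uniform $(k-1)$-element subset. Therefore
\[
h_k-h_{k-1}=\frac1k\,\E\sum_{i\in S_k}H_{\nu_k}\big(\E_{\nu_k}[\bZ|X_i]\big)\ge0 .
\]
In particular $h_k\le h_n$. Apply Proposition~\ref{prop:onesite} with a time $t_k\ge0$ at step $k$, and sum over $k$:
\begin{equation}\label{eq:sum}
h_n\le\frac{8}{b^2}\,\cD_\mu(\bZ)\cdot\frac1n\sum_{k=1}^ne^{2Kt_k}+h_n\cdot\frac{8c_0^2}{\alpha b}\sum_{k=1}^n\frac{e^{-\alpha t_k}}{k}.
\end{equation}
A constant choice of $t_k$ would leave a factor $\log n$ in the last sum. We therefore let the time grow slowly as the free set shrinks. Put $\delta=\alpha/(4K)\le1$ and define $t_k>0$ by
\[
e^{\alpha t_k}=\frac{16c_0^2}{\alpha b\delta}\Big(\frac nk\Big)^\delta .
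\]
Since $\sum_{k\le n}\delta k^{\delta-1}\le n^\delta$, the second term of \eqref{eq:sum} is at most $h_n/2$. For the first term,
\[
\frac1n\sum_{k=1}^ne^{2Kt_k}=\Big(\frac{64c_0^2K}{\alpha^2b}\Big)^{2K/\alpha}\cdot\frac1n\sum_{k=1}^n\sqrt{\frac nk}\le2\Big(\frac{64c_0^2K}{\alpha^2b}\Big)^{2K/\alpha}.
\]
Rearranging \eqref{eq:sum} gives the stated constant.
\end{proof}

\section{Proof of Theorem \ref{theo:ising}}\label{sec:proof2}

\begin{proof}
Let $X\sim\mu$ and $W=J^{1/2}X$. For $0\le t\le1$, observe $U_t=tW+\beta_t$, where $\beta$ is an independent standard Brownian motion in $\R^n$. By Bayes' formula, the law of $X$ given the observations up to time $t$ is
\[
\nu_t=\mu_{(1-t)J,\;h+J^{1/2}U_t}.
\]
The martingale $\bZ_t=\E_{\nu_t}\bZ$ obeys the filtering equation
\[
\dd\bZ_t=\sum_k\E_{\nu_t}\big[(W_k-\E_{\nu_t}W_k)\bZ\big]\,\dd\widetilde\beta_{k,t},
\]
where $\widetilde\beta$ is the innovation Brownian motion. Put $\eta(t)=\E H_{\nu_t}(\bZ)=\E\tr\Phi(\bZ)-\E\tr\Phi(\bZ_t)$. It\^o's formula gives
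\[
\eta'(t)=-\frac12\,\E\sum_k\big\|\E_{\nu_t}[(W_k-\E_{\nu_t}W_k)\bZ]\big\|^2_{\bZ_t}.
\]
The Hessian of $y\mapsto\log\E_{\nu_t}e^{\langle y,X\rangle}$ is the covariance matrix of an Ising model with interaction $(1-t)J$, so its norm is at most $\kappa(1-t)$. Hence $W-\E_{\nu_t}W$ is $\sigma$-subgaussian under $\nu_t$, with $\sigma^2=\|J\|\kappa(1-t)$. Proposition~\ref{prop:key} now yields $\eta'(t)\ge-c_0^2\|J\|\kappa(1-t)\,\eta(t)$, and so
\[
H_\mu(\bZ)=\eta(0)\le\exp\Big(c_0^2\|J\|\int_0^1\kappa(s)\,\dd s\Big)\,\eta(1).
\]
The law $\nu_1$ is a product measure, so $H_{\nu_1}(\bZ)\le\cD_{\nu_1}(\bZ)$ by the theorem of Chen and Tropp \cite{CT14}. Writing $X_{-i}$ for the spins other than $X_i$, we obtain
\begin{align*}
\eta(1)&\le\sum_{i=1}^n\E\tr\big[\Phi(\bZ)-\Phi(\E[\bZ|X_{-i},U_1])\big]\\
&\le\sum_{i=1}^n\E\tr\big[\Phi(\bZ)-\Phi(\E[\bZ|X_{-i}])\big]=\cD_\mu(\bZ).
\end{align*}
The second inequality is Jensen's inequality for the convex function $\tr\Phi$.
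\end{proof}

\section{Conclusion}

For regular spin systems, a scalar modified logarithmic Sobolev inequality under all boundary conditions is equivalent to approximate subadditivity of all matrix $\Phi$-entropies under all boundary conditions. Any scalar result of this type therefore gives decay of the Holevo quantity and subgaussian matrix concentration, with no further non-commutative argument. The only property of $\Phi$ that we used is the concavity that defines the class \textbf{(C2)}.

Two questions remain. The first is whether the constant in Theorem~\ref{theo:main} can be taken proportional to $1/\alpha$. The second is whether the assumptions on pinnings and regularity can be removed, so that a scalar logarithmic Sobolev inequality alone suffices for every reversible Markov chain.

\appendix

\section{Miscellaneous Lemmas}

Both lemmas are standard in form, and we include proofs for completeness. Comparisons like the first appear in \cite{CLV21,WG26}.

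\begin{lemm}\label{lemm:chi}
Let $\Phi\in\textnormal{\textbf{(C2)}}$, let $\bZ$ take finitely many values in $\M_d^{++}$, and put $\bM=\E\bZ$. Then
\[
H_\Phi(\bZ)\le\E\|\bZ-\bM\|^2_{\bM}.
\]
If each value of $\bZ$ has probability at least $b$, then also $H_\Phi(\bZ)\ge\frac b2\,\E\|\bZ-\bM\|^2_{\bM}$.
\end{lemm}

\begin{proof}
We first show that, for positive definite $\bA,\bA'$ and $c\ge1$,
\begin{equation}\label{eq:order}
\bA\preceq c\bA'\quad\Longrightarrow\quad\|\bB\|^2_{\bA'}\le c\,\|\bB\|^2_{\bA}.
\end{equation}
For $c'>c$, write $\bA'=\frac1{c'}\bA+(1-\frac1{c'})\bA''$ with $\bA''$ positive definite. Concavity and non-negativity give $\|\bG\|^2_{\bA',*}\ge\frac1{c'}\|\bG\|^2_{\bA,*}$. Letting $c'\downarrow c$ and passing to the dual norms proves \eqref{eq:order}.

By Taylor's formula, with $\bM_s=(1-s)\bM+s\bZ$,
\[
H_\Phi(\bZ)=\E\int_0^1(1-s)\,\|\bZ-\bM\|^2_{\bM_s}\,\dd s .
\]
The upper bound follows from \eqref{eq:order} and $\bM\preceq(1-s)^{-1}\bM_s$. Under the additional hypothesis $\bZ\preceq b^{-1}\bM$. Hence $\bM_s\preceq b^{-1}\bM$, and \eqref{eq:order} gives the lower bound.
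\end{proof}

\begin{lemm}\label{lemm:mean}
For $\bA,\bB\in\M_d^{++}$ and $\bG\in\M_d^{\mathrm{sa}}$,
\[
\big(\tr[(\bA-\bB)\bG]\big)^2\le\tr\big[(\bA-\bB)(\log\bA-\log\bB)\big]\cdot\tfrac12\tr\big[(\bA+\bB)\bG^2\big].
\]
\end{lemm}

\begin{proof}
Let $(e_k)$ and $(f_l)$ be orthonormal eigenbases of $\bA$ and $\bB$, with eigenvalues $a_k$ and $b_l$. Put $u_{kl}=\langle e_k,f_l\rangle$ and $g_{kl}=\langle e_k,\bG f_l\rangle$. Up to the common factor $1/d$, the three traces equal
\[
\sum_{k,l}(a_k-b_l)\,\overline{u_{kl}}\,g_{kl},\qquad
\sum_{k,l}(a_k-b_l)\log\frac{a_k}{b_l}\,|u_{kl}|^2,\qquad
\sum_{k,l}(a_k+b_l)|g_{kl}|^2 .
\]
The claim follows from the Cauchy--Schwarz inequality and $(a-b)^2\le\frac12(a+b)(a-b)\log(a/b)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM13} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}, Oxford University Press, 2013.

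\bibitem{SZ92} D.~W.~Stroock and B.~Zegarli\'nski, The logarithmic Sobolev inequality for discrete spin systems on a lattice, \emph{Comm. Math. Phys.} \textbf{149}, 1992.

\bibitem{LY93} S.~L.~Lu and H.-T.~Yau, Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics, \emph{Comm. Math. Phys.} \textbf{156}, 1993.

\bibitem{CLV21} Z.~Chen, K.~Liu and E.~Vigoda, Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion, \emph{STOC} 2021, arXiv:2011.02075.

\bibitem{CT14} R.~Y.~Chen and J.~A.~Tropp, Subadditivity of matrix $\varphi$-entropy and concentration of random matrices, \emph{Electron. J. Probab.} \textbf{19}, 2014.

\bibitem{CH16} H.-C.~Cheng and M.-H.~Hsieh, Characterisations of matrix and operator-valued $\Phi$-entropies, and operator Efron--Stein inequalities, arXiv:1602.00233, 2016.

\bibitem{GJLL} L.~Gao, M.~Junge, N.~LaRacuente and H.~Li, Relative entropy decay and complete positivity mixing time, arXiv:2209.11684, 2022.

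\bibitem{HT21} D.~Huang and J.~A.~Tropp, From Poincar\'e inequalities to nonlinear matrix concentration, \emph{Bernoulli} \textbf{27}, 2021.

\bibitem{CHT17} H.-C.~Cheng, M.-H.~Hsieh and M.~Tomamichel, Exponential decay of matrix $\Phi$-entropies on Markov semigroups with applications to dynamical evolutions of quantum ensembles, \emph{J. Math. Phys.} \textbf{58}, 2017.

\bibitem{GJL20} L.~Gao, M.~Junge and N.~LaRacuente, Fisher information and logarithmic Sobolev inequality for matrix-valued functions, \emph{Ann. Henri Poincar\'e} \textbf{21}, 2020.

\bibitem{CRS20} \'A.~Capel, C.~Rouz\'e and D.~Stilck Fran\c{c}a, The modified logarithmic Sobolev inequality for quantum spin systems: classical and commuting nearest neighbour interactions, arXiv:2009.11817, 2020.

\bibitem{WG26} C.~Wang and A.~Gohari, Matrix $\Phi$-entropic measures of dependence, arXiv:2610.29576, 2026.

\bibitem{HT21b} D.~Huang and J.~A.~Tropp, Nonlinear matrix concentration via semigroup methods, \emph{Electron. J. Probab.} \textbf{26}, 2021.

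\bibitem{PMT16} D.~Paulin, L.~Mackey and J.~A.~Tropp, Efron--Stein inequalities for random matrices, \emph{Ann. Probab.} \textbf{44}, 2016.

\bibitem{KKS22} T.~Kaufman, R.~Kyng and F.~Sold\`a, Scalar and matrix Chernoff bounds from $\ell_\infty$-independence, \emph{SODA} 2022, arXiv:2111.02177.

\bibitem{Erc26} E.~Ercan, Lorentzian entropy, subgaussian matrix concentration, and sharp functional inequalities for all matroids, arXiv:2611.00626, 2026.

\bibitem{EKZ22} R.~Eldan, F.~Koehler and O.~Zeitouni, A spectral condition for spectral gap: fast mixing in high-temperature Ising models, \emph{Probab. Theory Related Fields} \textbf{182}, 2022.

\bibitem{CE25} Y.~Chen and R.~Eldan, Localization schemes: a framework for proving mixing bounds for Markov chains, \emph{Duke Math. J.} \textbf{174}, 2025.

\bibitem{Liu25} J.~Liu, Simple and sharp generalization bounds via lifting, preprint, 2025.

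\bibitem{vH25} R.~van Handel, On the subgaussian comparison theorem, preprint, 2025.

\bibitem{Tal87} M.~Talagrand, Regularity of Gaussian processes, \emph{Acta Math.} \textbf{159}, 1987.

\bibitem{BCCPSV22} A.~Blanca, P.~Caputo, Z.~Chen, D.~Parisi, D.~\v{S}tefankovi\v{c} and E.~Vigoda, On mixing of Markov chains: coupling, spectral independence, and entropy factorization, \emph{Electron. J. Probab.} \textbf{27}, 2022.

\end{thebibliography}

\end{document}
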